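\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator*{\osc}{osc}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cD}{\mathcal{D}}
\numberwithin{equation}{section}

\begin{document}
\title[The gradient bound between partially flat insulators]{A short proof of the gradient bound between partially flat insulators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dong, Yang, and Zhu proved that the electric field between two axisymmetric, partially flat insulators stays bounded as the insulators approach each other, provided that the boundary data contain only finitely many spherical harmonics. We give a short proof based on the maximum principle and the conservation of current. It uses no expansion in spherical harmonics, and it applies to all $C^{1,1}$ boundary data.
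\end{abstract}

\maketitle

\section{Introduction and Main Results}

A thin gap between two inclusions of a composite can carry an electric field much stronger than the applied one. Whether it does depends on the conductivity of the inclusions and on the shape of the gap. This note concerns insulators that face each other along a flat piece of their boundaries. For an account of the whole subject, see the survey \cite{DY}.

Let $\Omega\subset\bR^n$, $n\ge2$, be a bounded domain, and let $\cD_1,\cD_2\subset\Omega$ be two inclusions at distance $\varepsilon$ from each other and at distance more than $1$ from $\partial\Omega$. If they are insulators, the potential in $\widetilde\Omega:=\Omega\setminus\overline{\cD_1\cup\cD_2}$ solves
\begin{equation}\label{problem}
\left\{
\begin{aligned}
\Delta u&=0 &&\text{in }\widetilde\Omega,\\
\partial_\nu u&=0 &&\text{on }\partial\cD_1\cup\partial\cD_2,\\
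u&=\varphi &&\text{on }\partial\Omega.
\end{aligned}
\right.
\end{equation}

For strictly convex insulators, $|Du|$ can be of order $\varepsilon^{-1/2}$ in the plane \cite{AKL}, and is at most of this order in every dimension \cite{BLY}. For $n\ge3$ the exponent was improved in \cite{LY} (see also \cite{We}), and the sharp rates were found in \cite{DLY,DLY2,LZ}.

Flat pieces remove the blow-up. For perfect conductors this was shown in \cite{JLX,CLX}. For axisymmetric insulators it is the main theorem of Dong, Yang, and Zhu \cite{DYZ}, under the assumption that $\varphi$ has finitely many spherical modes. More recently, Ma \cite{Ma} considered a gap that is flat throughout. The estimate there is an interior one, and does not reach the rim where the boundaries start to bend. We reprove the theorem of \cite{DYZ} and drop the assumption on the modes.

Write $x=(x',x_n)$ and $B_s'=\{x'\in\bR^{n-1}:|x'|<s\}$. Over $B_1'$, let the facing parts of $\partial\cD_1$ and $\partial\cD_2$ be
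\[
\Gamma_+=\{x_n=\varepsilon/2+h_1(x')\},\qquad
\Gamma_-=\{x_n=-\varepsilon/2+h_2(x')\}.
\]
We assume that $h_1,h_2\in C^{1,1}(B_1')$ are radial and that, for some $r_0\in(0,1/2)$ and $\lambda,\Lambda>0$,
\begin{gather}
h_1=h_2=0\ \text{ in }B'_{r_0},\qquad |D^2h_1|,\,|D^2h_2|\le\Lambda\ \text{ a.e. in }B_1',\label{flat}\\
h_1(x')-h_2(x')\ge\lambda\,(|x'|-r_0)_+^2\quad\text{in }B_1'.\label{opening}
\end{gather}
Let $\Omega_{x,s}$ be the set of points $y$ lying strictly between $\Gamma_-$ and $\Gamma_+$ with $|y'-x'|<s$, and put $\Omega_s=\Omega_{0,s}$. As usual, the rest of the configuration does not degenerate as $\varepsilon\to0$: all boundaries are uniformly $C^{1,1}$, and outside $\Omega_{1/2}$ the inclusions stay a fixed distance apart. The maximum principle and the standard elliptic estimates then give
\begin{equation}\label{outside}
\|u\|_{L^\infty(\widetilde\Omega)}+\|Du\|_{L^\infty(\widetilde\Omega\setminus\Omega_{1/2})}\le C_0\|\varphi\|_{C^{1,1}(\partial\Omega)}
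\end{equation}
with $C_0$ independent of $\varepsilon$. This is also the starting point of \cite{DYZ}, and the problem is to bound $Du$ in $\Omega_{1/2}$.

\begin{theorem}\label{main}
Let $n\ge2$ and $\varepsilon\in(0,1/4)$, and let $h_1,h_2$ be radial $C^{1,1}$ functions satisfying \eqref{flat} and \eqref{opening}. For every $\varphi\in C^{1,1}(\partial\Omega)$, the solution $u\in H^1(\widetilde\Omega)$ of \eqref{problem} satisfies
\begin{equation}\label{main-local}
\|Du\|_{L^\infty(\Omega_{1/2})}\le C\|u\|_{L^\infty(\Omega_1)},
\end{equation}
where $C$ depends only on $n$, $r_0$, $\lambda$, and $\Lambda$. Hence, by \eqref{outside},
\begin{equation}\label{main-global}
\|Du\|_{L^\infty(\widetilde\Omega)}\le (1+C)\,C_0\|\varphi\|_{C^{1,1}(\partial\Omega)}.
\end{equation}
\end{theorem}

The next two remarks check that this contains \cite[Theorem 1.1]{DYZ}.

\begin{remark}
In \cite{DYZ} the functions $h_i$ are of class $C^{2,\gamma}$ and
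\[
h_1-h_2=a(|x'|-r_0)_+^2+O\big((|x'|-r_0)_+^{2+\gamma}\big),\qquad a>0.
\]
Since the second radial derivative of $h_1-h_2$ then jumps at $|x'|=r_0$, the H\"older condition on $D^2h_i$ is to be read on each side of this sphere. Our $C^{1,1}$ hypothesis allows the jump. The expansion gives \eqref{opening} with $\lambda=a/2$ in a fixed neighborhood of $\overline{B'_{r_0}}$. Beyond that neighborhood, \eqref{opening} only says that the inclusions do not approach each other a second time. This is implicit in \cite{DYZ}, where the width of the gap is treated as comparable to $\varepsilon+(|x'|-r_0)_+^2$ throughout $B_1'$.
\end{remark}

\begin{remark}
In \cite{DYZ} the domain $\Omega$ is axisymmetric as well, and $\varphi\in C^{1,1}(\partial\Omega)$ has the form $\sum_{k\le M}\sum_i f_{k,i}(r,x_n)Y_{k,i}(\xi)$, where $x'=r\xi$ and the $Y_{k,i}$ are normalized spherical harmonics on $\bS^{n-2}$. The gradient is bounded there by a multiple of $A:=\sum\|f_{k,i}\|_{C^{1,1}}$. That bound follows from \eqref{main-global}, because $\|\varphi\|_{C^{1,1}(\partial\Omega)}\le C(n,M,\Omega)A$.

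Away from the axis this inequality is the product rule. Near the axis, write $\partial\Omega$ as $x_n=p(r)$, and let $G_{k,i}(r)$ be $f_{k,i}(r,p(r))$ minus its first-order Taylor polynomial at $r=0$. Then $|G_{k,i}|+r|G_{k,i}'|+r^2|G_{k,i}''|\le CAr^2$, so $\|G_{k,i}Y_{k,i}\|_{C^{1,1}}\le CA$. Comparison along rays shows that $\varphi-\sum G_{k,i}Y_{k,i}$ is the first-order Taylor polynomial of $\varphi$ at $x'=0$, and that its coefficients are bounded by $CA$.
\end{remark}

\subsection{The difficulty and the strategy}
Let $\delta=\varepsilon+h_1-h_2$ be the width of the gap. The classical gradient estimate, applied at the scale $\delta$, gives only $|Du|\le C/\delta$. To do better, one has to show that $u$ oscillates by $O(\delta)$ at that scale. The proof in \cite{DYZ} flattens the gap and starts from the bound $|Du|\le C\delta^{-1/2}$. It then solves an inhomogeneous ODE for each mode of the vertical average of $u$, and lowers the exponent by iteration.

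We work instead with the current $J=\int D_{x'}u\,dx_n$ along the gap, which is exactly divergence free. Rotations about the axis preserve the equation in the gap, so the maximum principle bounds the angular derivatives of $u$. One integration in the radial variable then gives $|J|\le C\delta$. It follows that $|Du|\le C(1+K)$, where $K=\sup|D_nu|$, and the boundary condition turns this into $K^2\le C(1+K)$.

Several ingredients are borrowed. The repeated reflection goes back to \cite{BLY}. The vertical average is used in \cite{DLY,DYZ}, and the maximum principle for $D_nu$ in \cite{We,DYZ}. Our radial integration is the counterpart of the integrating factor in \cite{DYZ}. Applying the maximum principle to angular derivatives is a classical device; see \cite{KLS} for its use in another inclusion problem.

Section \ref{sec2} contains two preliminary lemmas. In Section \ref{sec3} we estimate $J$ and prove Theorem \ref{main}.

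\section{Preliminary}\label{sec2}

From now on, $C$ depends only on $n$, $r_0$, $\lambda$, and $\Lambda$ unless stated otherwise. With $d=(|x'|-r_0)_+$, the assumptions give $|Dh_i|\le\Lambda d$ and $\varepsilon+\lambda d^2\le\delta\le\varepsilon+\Lambda d^2$. Regarding $\delta$ also as a function of $r=|x'|$, we therefore have
\begin{equation}\label{geometry}
|Dh_i|^2\le C\delta,\qquad \varepsilon\le\delta(s)\le C\delta(r)\quad\text{for }0\le s\le r<1.
\end{equation}

For $s\le1$, let $S_s=\partial\Omega_s\cap\{|x'|=s\}$. We call $w\in H^1(\Omega_s)$ a \emph{solution in $\Omega_s$} if
\begin{equation}\label{weak}
\int_{\Omega_s}Dw\cdot D\zeta\,dx=0\quad\text{for all }\zeta\in H^1(\Omega_s)\text{ vanishing on }S_s.
\end{equation}
Thus $u$ is a solution in $\Omega_1$. If $w$ is a solution in $\Omega_s$ and $|w|\le m$ on $S_s$, then $|w|\le m$ in $\Omega_s$, as one sees by taking $\zeta=(\pm w-m)_+$.

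The only regularity result we quote is the classical local estimate for the Neumann problem (see, e.g., \cite[Chapter 5]{Lieb}). Let $g\in C^{1,1}(B_1')$ with $|Dg|,|D^2g|\le\Lambda$, and let $G=B_1\cap\{x_n>g(x')\}$. Suppose that $w\in H^1(G)$ is harmonic and satisfies $\partial_\nu w=0$ weakly on the possibly empty set $B_1\cap\{x_n=g(x')\}$. Then $w$ is $C^1$ up to that set, and
\begin{equation}\label{classical}
|Dw|\le C(n,\Lambda)\osc_G w\quad\text{in }G\cap B_{1/2}.
\end{equation}
In particular, solutions in $\Omega_s$ are $C^1$ up to $\Gamma_\pm\cap\{|x'|<s\}$.

\begin{lemma}\label{local}
Let $w$ be a bounded solution in $\Omega_s$. If $x\in\Omega_s$ and $0<\rho\le\min\{\delta(x'),\,s-|x'|\}$, then
\[
|Dw(x)|\le\frac C\rho\,\osc_{\Omega_{x,\rho}}w.
\]
\end{lemma}

\begin{proof}
The graphs $\Gamma_\pm$ are $\Lambda$-Lipschitz, and their vertical distance over $x'$ is at least $\rho$. So the open ball with center $x$ and radius $\rho/(2+2\Lambda)$ meets at most one of them. Dilating this ball to unit size preserves the slope of that graph and decreases its second derivatives. Now apply \eqref{classical}, reversing the $x_n$-axis if necessary.
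\end{proof}

For $1\le i<j\le n-1$, let $Z_{ij}=x_iD_j-x_jD_i$. When $n=2$ there are no such fields, and the next lemma is not needed.

\begin{lemma}\label{rotation}
Let $r_0<s<t\le1$, and let $w$ be a bounded solution in $\Omega_t$. Then $Z_{ij}w$ is a solution in $\Omega_s$, and
\[
\|Z_{ij}w\|_{L^\infty(\Omega_s)}\le C\|w\|_{L^\infty(\Omega_t)},
\]
where $C$ depends also on $s$ and $t$.
\end{lemma}

\begin{proof}
Assume $|w|\le1$ and put $\tau=(s+t)/2$. Since $\delta(\tau)\ge\lambda(\tau-r_0)^2$, Lemma \ref{local} gives $|Dw|\le C$ on $S_\tau$. Let $R_\theta$ be the rotation by the angle $\theta$ in the $(x_i,x_j)$-plane. It preserves $\Omega_\tau$ and $S_\tau$, so
\[
w_\theta=\frac{w\circ R_\theta-w}{\theta}
\]
is a solution in $\Omega_\tau$ with $|w_\theta|\le C$ on $S_\tau$. By the maximum principle, $|w_\theta|\le C$ in $\Omega_\tau$. Letting $\theta\to0$ proves the estimate.

By Lemma \ref{local} with $\rho=\min\{\varepsilon,\tau-s\}$, the gradients $Dw_\theta$ are bounded in $\Omega_s$ uniformly in $\theta$, for fixed $\varepsilon$. They converge pointwise to $D(Z_{ij}w)$, because $w$ is smooth in the interior. Hence $Z_{ij}w\in H^1(\Omega_s)$, and \eqref{weak} passes to the limit.
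\end{proof}

\section{The current along the gap}\label{sec3}

By linearity we may assume $|u|\le1$ in $\Omega_1$. Let $I(r)$ be the interval of length $\delta(r)$ between $\Gamma_-$ and $\Gamma_+$ over a point with $|x'|=r$, and define
\[
J(x')=\int_{I(|x'|)}D_{x'}u(x',x_n)\,dx_n .
\]

\begin{lemma}\label{current}
We have $|J|\le C\delta$ in $B'_{3/4}$.
\end{lemma}

\begin{proof}
Repeated even reflection across the flat faces extends $u$ from $\Omega_{r_0}$ to a harmonic function in $B'_{r_0}\times\bR$ that is bounded by $1$. The interior gradient estimate gives $|Du|\le C$, and hence $|J|\le C\varepsilon$, for $|x'|\le r_0/2$.

For the remaining range, write $x'=r\xi$ with $\xi\in\bS^{n-2}$. The spherical gradient and Laplacian satisfy $|D_\xi u|^2=\sum_{i<j}|Z_{ij}u|^2$ and $\Delta_\xi u=\sum_{i<j}Z_{ij}^2u$; both are zero if $n=2$. Applying Lemma \ref{rotation} to $u$ with $(s,t)=(7/8,1)$, and then to $Z_{ij}u$ with $(s,t)=(3/4,7/8)$, we get
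\begin{equation}\label{angular}
|D_\xi u|+|\Delta_\xi u|\le C\quad\text{in }\Omega_{3/4}.
\end{equation}
So the angular part $r^{-1}\int_{I(r)}D_\xi u\,dx_n$ of $J$ is bounded by $C\delta$ for $r_0/2\le r<3/4$.

It remains to estimate the radial part $J_r=J\cdot\xi$. Test functions independent of $x_n$ in \eqref{weak} show that $\operatorname{div}J=0$ in the sense of distributions. Since $I(r)$ does not depend on $\xi$, in polar coordinates this reads
\begin{equation}\label{conservation}
\partial_r\big(r^{n-2}J_r\big)=-r^{n-4}\int_{I(r)}\Delta_\xi u\,dx_n,\qquad 0<r<3/4.
\end{equation}
Both $J_r$ and the right-hand side are continuous, the latter by \eqref{angular} and dominated convergence. Thus \eqref{conservation} holds classically along each ray. Integrating from $r_0/2$ and using \eqref{angular} and \eqref{geometry}, we find
\[
|J_r(r\xi)|\le C\varepsilon+C\int_{r_0/2}^r\delta(s)\,ds\le C\delta(r),\qquad r_0/2\le r<3/4.\qedhere
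\]
\end{proof}

\subsection{Proof of Theorem \ref{main}}
For $x\in\Omega_{3/4}$, put $\rho=\min\{\delta(x'),1/4\}$, so that $\rho\le\delta(x')\le C\rho$. Lemma \ref{local} gives
\begin{equation}\label{crude}
\delta\,|Du|\le C\quad\text{in }\Omega_{3/4}.
\end{equation}
In particular, $K:=\sup_{\Omega_{3/4}}|D_nu|$ is finite.

We first bound $Du$ in terms of $K$. The vertical average
\[
\bar u(x')=\int_0^1u\big(x',z_t(x')\big)\,dt,\qquad z_t=-\varepsilon/2+h_2+t\delta,
\]
satisfies $|u-\bar u|\le K\delta$ in $\Omega_{3/4}$, and
\[
D\bar u=\frac J\delta+\int_0^1D_nu(x',z_t)\,\big(tDh_1+(1-t)Dh_2\big)\,dt .
\]
By Lemma \ref{current}, $|D\bar u|\le C(1+K)$ in $B'_{3/4}$. If $x\in\Omega_{1/2}$, then $\Omega_{x,\rho}\subset\Omega_{3/4}$, and on $\Omega_{x,\rho}$ we have $\delta\le\delta(x')+2\Lambda\rho\le C\rho$. Hence $\osc_{\Omega_{x,\rho}}u\le C(1+K)\rho$, and Lemma \ref{local} yields
\begin{equation}\label{fine}
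|Du|\le C(1+K)\quad\text{in }\Omega_{1/2}.
\end{equation}

Now we bound $K$. The boundary condition reads $D_nu=Dh_i\cdot D_{x'}u$, with $i=1$ on $\Gamma_+$ and $i=2$ on $\Gamma_-$. By \eqref{geometry}, \eqref{crude}, and \eqref{fine},
\[
|D_nu|^2\le C\,\big(\delta|Du|\big)\,|Du|\le C(1+K)\quad\text{on }\Gamma_\pm\cap\{|x'|\le1/2\}.
\]
In $\Omega_{3/4}\setminus\Omega_{1/2}$, and so on $S_{1/2}$, we have $|D_nu|\le C$ by \eqref{crude}, because $\delta\ge\lambda(1/2-r_0)^2$ there. The function $D_nu$ is harmonic in $\Omega_{1/2}$ and continuous on its closure, so the maximum principle gives
\[
K^2\le C(1+K).
\]
Therefore $K\le C$, and \eqref{fine} becomes \eqref{main-local}. \qed

\end{document}
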